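\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\usepackage{parskip}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rk}[thm]{Remark}

\def\ZZ{\mathbb{Z}}
\def\EE{\mathbb{E}}
\def\PP{\mathbb{P}}
\def\QQ{\mathbb{Q}}
\newcommand{\p}{\mathsf{P}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\ps}[2]{\langle #1,#2\rangle}

\begin{document}

\title[On the survival probability in the critical parking process]
{On the survival probability in the critical parking process in dimensions four and higher}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Parking process; survival probability; range; random walk in random scenery; critical dimension; freezing transition}

\begin{abstract}
Cars perform random walks on $\ZZ^d$ and park at the first free spot they find. At the critical density and for $d\ge4$, the mean number of visits to a site in $n$ rounds is known to be of order $\log n$. We determine the constant. In dimension four it is an explicit function of the initial variance, with a freezing transition. For the standard parking process we deduce that the survival probability has order $1/n$, with an exact equivalent when $d\ge5$. This closes the logarithmic gap left in \cite{BP}.
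\end{abstract}

\maketitle

\section{Results for the number of visits in the parking process}

The parking process is a lattice model of the reaction $A+B\to\emptyset$ in which one species is immobile. Reactions of this kind are known in physics for their anomalous kinetics: below dimension four, the fluctuations of the initial state slow down the decay of the density \cite{TW}. For two species with the same speed and the same density, Bramson and Lebowitz \cite{BL} proved that the density at time $t$ has order $t^{-\min(d/4,1)}$. The case of an immobile species was studied by Cabezas, Rolla and Sidoravicius \cite{CRS14} as the particle--hole model, and by Damron, Gravner, Junge, Lyu and Sivakoff \cite{DGJLS} under its present name.

Let $\eta=(\eta(x))_{x\in\ZZ^d}$ be i.i.d.\ random variables with values in $\{-1,0,1,2,\dots\}$. We assume throughout that
$$\EE[\eta(0)]=0,\qquad \sigma^2:=\EE[\eta(0)^2]>0,\qquad \EE[e^{4c_0|\eta(0)|}]<\infty\ \text{ for some }c_0>0.$$
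The site $x$ initially holds a free {\it spot} if $\eta(x)=-1$, and $\eta(x)$ active {\it cars} otherwise. Each car carries an independent simple random walk and an independent priority, uniform on $[0,1]$. In each round every active car makes one step of its walk. When cars arrive at a free spot, the one with the highest priority parks there for ever and the spot ceases to be free. The {\it standard} parking process is the case where $\eta(0)=\pm1$ with probability $1/2$ each.

Let $A_n(x)$ and $H_n(x)\in\{0,1\}$ be the numbers of active cars and of free spots at $x$ after $n$ rounds. By translation invariance the mean of $A_n(0)-H_n(0)$ stays equal to $0$. We set
$$\rho_n:=\EE[A_n(0)]=\EE[H_n(0)],\qquad m_n:=\sum_{j=0}^{n-1}\rho_j .$$
Thus $m_n$ is the mean number of visits of active cars to the origin before time $n$.

The growth of $m_n$ is the subject of \cite[Open Question 1]{DGJLS}. On $\ZZ$ it was found up to logarithms in \cite{PRS,JJLS}. Bou-Rabee and Panagiotis \cite{BP} recently proved that $m_n/n^{1-d/4}$ has a positive finite limit for $d\le3$, by a comparison with an optimal stopping problem for a random walk in random scenery \cite{BPS}. For $d\ge4$ they obtained \cite[Corollary 1.3]{BP}, for $n\ge2$,
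\begin{equation}\label{known}
c\log n\le m_n\le C\log n,\qquad \frac cn\le\rho_n\le\frac{C\log n}n .
\end{equation}
The lower bounds go back to \cite{CRS} in continuous time. It is also shown in \cite{BP} that, for $d\ge4$, the optimal stopping problem does not in general give the leading term of $m_n$. We take \eqref{known} as an input and compute this term.

From now on $d\ge4$. We write $\p_x$ for the law of a simple random walk $X$ started at $x$, and
$$T_y:=\inf\{k\ge1:X_k=y\},\qquad p_k(x):=\p_0(X_k=x),\qquad G:=\sum_{k\ge0}p_k .$$
The escape probability is $\gamma:=\p_0(T_0=\infty)=1/G(0)$.

\begin{prop}[Dimension four]\label{P4}
Let $d=4$ and $\sigma_c:=\pi/(\gamma\sqrt2)$. Then
$$\lim_{n\to\infty}\frac{m_n}{\log n}=\kappa:=
\begin{cases}
\dfrac1\gamma+\dfrac{2\gamma\sigma^2}{\pi^2}&\text{if }\sigma\le\sigma_c,\\[3mm]
\dfrac{2\sqrt2\,\sigma}{\pi}&\text{if }\sigma\ge\sigma_c.
\end{cases}$$
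If $\sigma<\sigma_c$, then moreover $m_n=\kappa\log n+O(1)$.
\end{prop}

Numerically $\gamma\simeq0.8068$ and $\sigma_c\simeq2.753$. The standard process has $\sigma=1$ and $\kappa\simeq1.403$. Above dimension four, the initial law only affects the second term.

\begin{prop}[Dimensions five and higher]\label{P5}
Let $d\ge5$ and
$$K:=\PP(\eta(0)=-1)\prod_{x\ne0}\EE\big[(1-\gamma G(x))^{\eta(x)}\big]\in(0,\infty).$$
Then $m_n=\gamma^{-1}\log(\gamma Kn)+o(1)$.
\end{prop}

\begin{rk}
Put $v:=2\sigma^2/\pi^2$ if $d=4$ and $v:=0$ if $d\ge5$. In both propositions the coefficient of $\log n$ is
\begin{equation}\label{kappa}
\kappa=\min_{0<\theta\le\gamma}\kappa(\theta),\qquad \kappa(\theta):=\frac1\theta+v\theta .
\end{equation}
This is the form of the free energy of polymers on trees \cite{DS}, and $\sigma_c$ corresponds to their freezing transition. The reason is that, in dimension four, the conditional mean given $\eta$ of the random walk in random scenery $\sum_{k\le n}\eta(X_k)$ is a logarithmically correlated function of the starting point.
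\end{rk}

\section{Results for the survival probability}

The number $\rho_n$ is the probability that the origin holds a spot which is still free at time $n$. By mass transport it is also the mean number of cars started at the origin which are still active. In the standard process, a given car therefore survives $n$ rounds with probability $2\rho_n$.

\begin{prop}[Survival probability]\label{PS}
If $d\ge5$, then
$$\lim_{n\to\infty}n\rho_n=\frac1\gamma .$$
If $d=4$ and $\sigma<\sigma_c$, and in particular for the standard process, then
$$0<\liminf_{n\to\infty}n\rho_n\le\limsup_{n\to\infty}n\rho_n<\infty .$$
\end{prop}

Our starting point is the method of Guillotin-Plantard and P\`ene \cite{GP} for the Matheron--de Marsily model. They write the mean range as the sum of the probabilities of no return, an identity which for random walks goes back to \cite{DE}. They then estimate the sum, and recover its terms by monotonicity. Both halves of this idea are used here. Monotonicity takes us from $m_n$ to $\rho_n$; this step also appears in \cite{BP}, but for $d\ge4$ it is sharp only if $m_n$ is known up to $O(1)$, or up to $o(1)$ for an equivalent. The range identity provides that precision. We express $\rho_n$ exactly through the free spots of a conditioned system, weighted by hitting probabilities of the origin. By the range identity these weights add up to about $\gamma$ in each round, and this closes an equation between $\rho_n$ and its own partial sum $m_n$.

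Two further tools are borrowed. The tracking of a single discrepancy comes from \cite{CRS}, and from \cite{BP} in discrete time. The exponential tilt with a barrier used in dimension four is a classical device in multiplicative chaos, see \cite{Ber}.

\begin{rk}
For $d=4$, Proposition \ref{P4} says that the logarithmic averages of $n\rho_n$ converge to $\kappa$. We do not prove that $n\rho_n$ itself converges in this dimension, nor that it is bounded when $\sigma\ge\sigma_c$.
\end{rk}

\section{Proofs}

Proposition \ref{PS} follows from the other two. As $H_n(0)$ is non-increasing, so is $\rho_n$, and
\begin{equation}\label{sandwich}
\frac{m_l-m_n}{l-n}\le\rho_n\le\frac{m_n-m_k}{n-k}\qquad(k<n<l).
\end{equation}
If $m_n=\kappa\log n+O(1)$, the choice $k=\lfloor n/2\rfloor$ gives $\rho_n\le C/n$, and the matching lower bound is in \eqref{known}. If $d\ge5$, Proposition \ref{P5} and \eqref{sandwich} place every limit point of $\gamma n\rho_n$ between $\frac{\log t}{t-1}$ and $\frac{\log s}{s-1}$, for all $0<s<1<t$. We let $s$ and $t$ tend to $1$.

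Put $n_2:=\lfloor n/2\rfloor$ and $n_4:=\lfloor n/4\rfloor$. We say that $n$ is {\it $M$-regular} if $n\rho_{n_4}\le M$. For such $n$,
\begin{equation}\label{reg}
\rho_n\le M/n\qquad\text{and}\qquad m_n-m_{n_4}\le M .
\end{equation}
Propositions \ref{P4} and \ref{P5} will come from three lemmas, in which $\kappa$ is given by \eqref{kappa}.

\begin{lem}\label{LA}
For every $d\ge4$, $m_n\le\kappa\log n+C$.
\end{lem}

\begin{lem}\label{LB}
Let $d\ge5$ and $M>0$. Then $\rho_ne^{\gamma m_n}\to K$ as $n\to\infty$ along $M$-regular integers.
\end{lem}

\begin{lem}\label{LC}
Let $d=4$ and $M>0$. Let $\kappa'=\kappa$ if $\sigma<\sigma_c$, and let $\kappa'\in(0,\kappa)$ be arbitrary otherwise. There is $C$ such that $m_n\ge\kappa'\log n-C$ for every $M$-regular $n$.
\end{lem}

\begin{proof}[Proof of Propositions \ref{P4} and \ref{P5}]
For $d\ge5$, Lemma \ref{LB} and \eqref{reg} give the conclusion of Lemma \ref{LC} with $\kappa'=\kappa=1/\gamma$. Now let $d\ge4$ and $n\ge1$ be arbitrary. Let $k\le n$ be the largest integer such that $k\rho_k\le\kappa$; we have $k\ge1$ because $\kappa>1$. Then $4k$ is $4\kappa$-regular, so $m_k\ge m_{4k}-4\kappa\ge\kappa'\log k-C$. Hence
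$$m_n\ge m_k+\sum_{k<j<n}\frac\kappa j\ge\kappa'\log n-C .$$
With Lemma \ref{LA}, this proves Proposition \ref{P4}. For $d\ge5$ it gives $m_n=\kappa\log n+O(1)$, so by \eqref{sandwich} all integers are $M$-regular for some $M$. Lemma \ref{LB} then yields $e^{\gamma m_{n+1}}-e^{\gamma m_n}\to\gamma K$, and so $e^{\gamma m_n}\sim\gamma Kn$.
\end{proof}

In the rest of the paper $n$ is large. Constants may depend on $d$, on the law of $\eta(0)$ and on parameters that have been fixed, but never on $n$, on the site $y$ or on the radii $r,s$. We write $\ps{u}{u'}:=\sum_xu(x)u'(x)$ and $g_k:=p_1+\dots+p_k$. We use the classical estimates (see \cite{LL})
\begin{equation}\label{rw}
p_k(x)\le Ck^{-d/2}e^{-c|x|^2/k},\qquad G(x)=c_d|x|^{2-d}+O(|x|^{-d}),\qquad c_4=2/\pi^2,
\end{equation}
where $|\cdot|$ is the Euclidean norm. In particular a given site is visited at some time $\ge k$ with probability at most $C/k$. Also $\p_x(T_y<\infty)\le1-\gamma<1/2$ for all $x,y$.

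\subsection*{An exact formula}

For $y\ne0$, define
\begin{align*}
\psi_j(x)&:=\p_x(T_0>n-j)&&(0\le j\le n),\\
\psi^y_j(x)&:=\p_x(T_0>n-j,\ T_y>n_2-j)&&(0\le j\le n_2).
\end{align*}
These functions are non-decreasing in $j$ and at least $2\gamma-1>0$. Put
$$f_j:=-\log\psi_j,\qquad b_j:=f_j-f_{j+1}\ge0,\qquad f:=f_0,$$
define $f^y_j,b^y_j,f^y$ in the same way from $\psi^y$, and let $h^y:=f^y-f$. Then $0\le f\le Cg_n$ and $0\le h^y\le Cg_n(\cdot-y)$. We introduce three weighted counts of free spots:
$$F:=\sum_{j<n_2}\ps{b_j}{H_j},\qquad W:=\sum_{n_2\le j<n}\ps{b_j}{H_j},\qquad F^y:=\sum_{j<n_4}\ps{b^y_j}{H_j}.$$
Let $\QQ(\cdot|\eta)$ be the law of the process started from $\eta$ when the walk of every car is conditioned on $\{T_0>n\}$. Let $\QQ^y(\cdot|\eta)$ be the same with the condition $\{T_0>n,\,T_y>n_2\}$. Square brackets denote expectations.

\begin{lem}\label{Lid}
For every $y\ne0$ and every real $L$,
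\begin{align}
\PP(H_n(0)=1\,|\,\eta)&=\ind_{\{\eta(0)=-1\}}\,e^{-\ps f\eta}\,\QQ[e^{-F-W}|\eta],\label{one}\\
\QQ(H_{n_2}(y)=1,\ F\le L\,|\,\eta)&\le e^{L-\ps{h^y}\eta}\,\QQ^y[e^{-F^y}|\eta].\label{two}
\end{align}
\end{lem}

\begin{proof}
Fix $\eta$. Let $\mathcal F_k$ be generated by the priorities and by the steps actually made by active cars in the first $k$ rounds. Under $\QQ$, a car at $x$ at time $j$ moves to a neighbour $x'$ with probability
\begin{equation}\label{step}
\frac1{2d}\,\ind_{\{x'\ne0\}}\,\frac{\psi_{j+1}(x')}{\psi_j(x)} .
\end{equation}
Only finitely many cars are affected, and the ratios telescope along the path of each. So the density of $\QQ$ with respect to $\PP$ on $\mathcal F_k$ vanishes if a car has arrived at $0$ by time $k$, and otherwise its logarithm is
$$\ps{f}{A_0}-\ps{f_k}{A_k}-\sum_{j=1}^k\ps{f_j}{H_{j-1}-H_j}.$$
The last sum accounts for the cars that have parked. After a summation by parts this becomes
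$$\ps f\eta-\ps{f_k}{A_k-H_k}+\sum_{j<k}\ps{b_j}{H_j}.$$
Since $f_n=0$, the choice $k=n$ gives \eqref{one}. The same computation applies to $\QQ^y$, and $f^y_{n_2}=f_{n_2}$. Hence, on the event that no car has arrived at $y$ by time $n_2$, the density of $\QQ^y$ with respect to $\QQ$ on $\mathcal F_{n_2}$ is
$$\exp\Big(\ps{h^y}\eta+\sum_{j<n_2}\ps{b^y_j}{H_j}-F\Big)\ge\exp\big(\ps{h^y}\eta+F^y-F\big).$$
This event contains $\{H_{n_2}(y)=1\}$, and \eqref{two} follows.
\end{proof}

The range identity gives the total mass of the weights. For $y\ne0$, put
$$q_y:=\p_y(T_0<\infty)=\gamma G(y),\qquad \gamma_y:=\gamma\,\frac{1-q_y}{1+q_y}\in[\gamma/3,\gamma].$$
By a last exit decomposition, a walk started in $\{0,y\}$ never returns to this set with probability $1/(G(0)+G(y))=\gamma/(1+q_y)$.

\begin{lem}\label{Lrange}
We have
\begin{align*}
b_j&\le Cp_{n-j},&\sum_xb_j(x)&=\gamma+O\Big(\frac1{n-j}\Big)&&(j<n),\\
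b^y_j&\le C\big(p_{n-j}+p_{n_2-j}(\cdot-y)\big),&\sum_xb^y_j(x)&\ge\gamma+\gamma_y-\frac Cn&&(j<n_2).
\end{align*}
\end{lem}

\begin{proof}
Let $l=n-j$. Then $\psi_{j+1}(x)-\psi_j(x)=\p_x(T_0=l)\le p_l(x)$, and
$$\p_x(T_0=l)\le b_j(x)\le\frac{\p_x(T_0=l)}{\psi_j(x)}\le(1+CG(x))\,\p_x(T_0=l).$$
Reversing time gives the range identity
$$\sum_x\p_x(T_0=l)=\p_0(T_0\ge l)=\gamma+O(1/l).$$
As $\ps G{p_l}\le C/l$, the first line follows. For the second, let $k=n_2-j$. Then
$$\psi^y_{j+1}(x)-\psi^y_j(x)=\p_x(T_y=k,\ T_0\ge l)+\p_x(T_0=l,\ T_y>k),$$
and $b^y_j(x)$ lies between this quantity and $C$ times it. Reverse the first $k$ steps in the first term: its sum over $x$ is at least $\frac{\gamma}{1+q_y}(1-q_y)=\gamma_y$. Reverse all $l$ steps in the second term: its sum is at least $\gamma-\p_0(X_i=y\text{ for some }i\ge l-k)\ge\gamma-C/n$.
\end{proof}

\subsection*{Stability of the weighted counts}

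\begin{lem}[\cite{CRS,BP}]\label{Ltr}
Run two systems with the same walks and priorities for their common cars. If at some time they differ by one active car or by one free spot, this remains true at all later times $k$. The position $Y_k$ of the discrepancy stays still in a round which it begins as a spot. Otherwise it makes the step of the extra car.
\end{lem}

\begin{proof}
Suppose that the first system has an extra car. It remains the only discrepancy until it parks. At that moment, in the second system, either the spot stays free, or it is taken by another car, which is now an extra active car of the first system. An extra spot of the second system remains until a car takes it, and this car is then an extra active car of the first.
\end{proof}

We shall also tilt the initial law. A finitely supported function $u$ is {\it admissible} if $-c_0\le u\le C$ and $\|u\|_1\le Cn$, with a fixed constant $C$. Put $Z(u):=\EE[e^{-\ps u\eta}]$. Under $\QQ_u$ and $\QQ^y_u$, the law of $\eta$ has density $e^{-\ps u\eta}/Z(u)$ with respect to the original one, and the process then evolves according to $\QQ(\cdot|\eta)$ and $\QQ^y(\cdot|\eta)$ respectively. The $\eta(x)$ remain independent, and a Taylor expansion gives
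\begin{equation}\label{taylor}
\log Z(u)=\frac{\sigma^2}2\|u\|_2^2+O(\|u\|_3^3),\qquad \QQ_u[\eta(x)]=-\sigma^2u(x)+O(u(x)^2).
\end{equation}
Moreover
\begin{equation}\label{tv}
|\QQ_u(\eta(x)=k)-\PP(\eta(x)=k)|\le C|u(x)|\,(k+2)e^{c_0k}\,\PP(\eta(x)=k).
\end{equation}

\begin{lem}\label{Lfar}
Let $y\in\ZZ^d$ and $\omega(x):=e^{-|x|/\sqrt n}+e^{-|x-y|/\sqrt n}$. Let $\Psi:=\sum_{j<n}\ps{\beta_j}{H_j}$, where the $\beta_j$ are finitely supported and $0\le\beta_j\le Cn^{-d/2}\omega$. If $u$ is admissible, then
$$\QQ_u\big[e^{-2(\Psi-\EE\Psi)}\big]\le C,\qquad \QQ_u\big[|\Psi-\EE\Psi|\big]\le C(n^{1-d/4}+n^{-1/6}).$$
The same bounds hold under $\QQ^y_u$ when $y\ne0$.
\end{lem}

\begin{proof}
We first work under $\PP$. Let $J=\lfloor\sqrt n\rfloor$, let $\mathcal G$ be generated by $\eta$, the priorities and the first $J$ steps of all the walks, and let $\Psi'=\EE[\Psi|\mathcal G]$. Consider a discrepancy created at $x$, at time $0$ or at time $J$. It moves by at most $\sqrt n$ before time $J$. Given $\mathcal G$, it then makes at most $n$ steps of a simple random walk. Since $\omega(x')\le\omega(x)e^{|x-x'|/\sqrt n}$, its effect on $\Psi$ has conditional $L^p$ norm at most
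\begin{equation}\label{infl}
C_p\,n^{1-d/2}\omega(x)\qquad(1\le p<\infty).
\end{equation}

Emptying the site $x$ at time $0$ thus changes $\Psi'$ by at most $a_x|\eta(x)|$, where $a_x=Cn^{1-d/2}\omega(x)$. Reveal the independent data of the sites one at a time. The martingale differences of $\Psi'$ are bounded by $a_x(|\eta(x)|+\EE|\eta(0)|)$. As $\max a_x\to0$ and $\sum a_x^2\le Cn^{2-d/2}$, we get
\begin{equation}\label{early}
\operatorname{Var}\Psi'\le Cn^{2-d/2},\qquad \EE\big[e^{-4(\Psi'-\EE\Psi)}\big]\le C .
\end{equation}

Given $\mathcal G$, reveal one at a time the remaining walks of the cars active at time $J$. The $L^p$ norm of each martingale difference of $\Psi$ is at most twice that of the effect of removing the car at time $J$. For $p\ge4$, Burkholder's and Minkowski's inequalities and \eqref{infl} give
$$\EE\big[|\Psi-\Psi'|^p\,\big|\,\mathcal G\big]\le C_p\big(n^{2-d}\ps{\omega^2}{A_J}\big)^{p/2}.$$
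Emptying the site $x$ changes $\ps{\omega^2}{A_J}$ by at most $C\omega(x)^2|\eta(x)|$. By the same inequalities, the $L^{p/2}$ norm of this variable is at most $C_p(n^{d/2}\rho_J+n^{d/4})$. With \eqref{known} we obtain $\|\Psi-\Psi'\|_{L^p}\le C_pn^{-1/6}$. Since $\Psi\ge0$ and $\EE\Psi\le Cm_n\le C\log n$, a large value of $p$ gives
$$\EE\big[e^{-4(\Psi-\EE\Psi)}\big]\le e^4\,\EE\big[e^{-4(\Psi'-\EE\Psi)}\big]+n^C\,\PP(|\Psi-\Psi'|>1)\le C.$$
By \eqref{early} we also have $\EE|\Psi-\EE\Psi|\le C(n^{1-d/4}+n^{-1/6})$.

We now couple $\PP$ with $\QQ_u$ or $\QQ^y_u$, independently over the sites. Take a maximal coupling of the two values of $\eta(x)$. If they differ, remove the whole content of $x$ and insert the new one. If they agree, replace each car whose walk violates the condition by a car with a conditioned walk. Let $N_x$ count these removals and insertions. By \eqref{tv}, for $0\le t\le c_0$,
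$$\EE[e^{tN_x}]\le1+Ct\big(|u(x)|+g_n(x)+g_n(x-y)\big).$$
So $N=\sum_xN_x$ satisfies $\EE[e^{tN}]\le e^{Ctn}$ and $\EE N\le Cn$. By Lemma \ref{Ltr}, the two values of $\Psi$ differ by at most $Cn^{1-d/2}N$. Since $d\ge4$, the Cauchy--Schwarz inequality gives the first bound and the triangle inequality gives the second.
\end{proof}

By Lemma \ref{Lrange} and \eqref{rw}, this applies to $F$ and $F^y$. Their means satisfy $\EE F=\gamma m_{n_2}+o(1)$ and $\EE F^y\ge(\gamma+\gamma_y)m_{n_4}-o(1)$. Hence, for admissible $u$,
\begin{equation}\label{far}
\begin{gathered}
\QQ_u[e^{-2F}]\le Ce^{-2\gamma m_{n_2}},\qquad \QQ_u\big[|F-\gamma m_{n_2}|\big]\le C,\\
\QQ^y_u[e^{-F^y}]\le Ce^{-(\gamma+\gamma_y)m_{n_4}}.
\end{gathered}
\end{equation}
The weights in $W$ are singular at the origin, and we only have
\begin{equation}\label{W}
0\le W\le C\ps{g_n}{H_{n_2}}.
\end{equation}
Spots close to the origin will be controlled by \eqref{two}, and the others by the next lemma.

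\begin{lem}\label{Lmid}
Let $r\ge1$ and $w:=\min(G,r^{2-d})$. Let $\phi$ be finitely supported with $0\le\phi(x)\le G(x)\ind_{\{|x|>r\}}$, and let $u\ge0$ be admissible. Then
$$\QQ_u\big[\ps\phi{H_{n_2}}\big]\le\|\phi\|_1\,\rho_{n_2}+C\ps uw+Cr^{3-d}\log n .$$
\end{lem}

\begin{proof}
Let $\Phi_j(\zeta)$ be the mean of $\ps\phi{H_{n_2}}$ for the dynamics \eqref{step}, started at time $j$ from $A_j-H_j=\zeta$. Under this dynamics, $w(Y_k)/\psi_k(Y_k)$ is a supermartingale for the discrepancy of Lemma \ref{Ltr}. Indeed $w$ is superharmonic, which covers the rounds where $Y$ moves, and $\psi_k$ is non-decreasing in $k$, which covers the others. Since $\phi\le Cw$, we get
\begin{equation}\label{lip}
|\Phi_j(\zeta+\delta_x)-\Phi_j(\zeta)|\le Cw(x).
\end{equation}
By \eqref{tv} and \eqref{lip}, $|\QQ_u[\Phi_0(\eta)]-\EE[\Phi_0(\eta)]|\le C\ps uw$.

Next, the step \eqref{step} is within $C(1+|x|)^{1-d}$ of a uniform step in total variation. To see this, use the last exit decomposition
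\begin{equation}\label{last}
1-\psi_j(x)=\sum_{i=1}^{n-j}p_i(x)\,\psi_{j+i}(0).
\end{equation}
Two neighbours $x',x''$ of $x$ are exchanged by a lattice reflection in a hyperplane which the walk cannot cross without hitting it. By the reflection principle, the sign of $p_i(x')-p_i(x'')$ does not change with $i$. Therefore
$$|\psi_{j+1}(x')-\psi_{j+1}(x'')|\le|G(x')-G(x'')|\le C(1+|x|)^{1-d},$$
which proves the claim when $x$ is not a neighbour of $0$. For the neighbours of $0$ it is trivial.

Now couple one conditioned round with one ordinary round, car by car. By \eqref{lip},
\begin{align*}
\big|\EE[\Phi_j(A_j-H_j)]-\EE[\Phi_{j+1}(A_{j+1}-H_{j+1})]\big|
&\le C\rho_j\sum_x(1+|x|)^{1-d}w(x)\\
&\le C\rho_j\,r^{3-d}.
\end{align*}
We sum over $j<n_2$, use \eqref{known}, and note that $\EE[\Phi_{n_2}(A_{n_2}-H_{n_2})]=\|\phi\|_1\rho_{n_2}$.
\end{proof}

\subsection*{Green function estimates in dimension four}

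For $d=4$, put $R:=\sqrt n$ and $G_s:=G\ind_{\{|x|\le s\}}$. By \eqref{rw},
\begin{equation}\label{norm}
\sigma^2\|G_s\|_2^2=4v\log s+O(1)\qquad(s\ge1).
\end{equation}
Let $\|u\|_*:=\sup_z\sum_xG(x-z)|u(x)|$, and write $u\approx u'$ if $\|u-u'\|_*\le C$. All the functions to which we apply this relation are bounded in absolute value by $C(G+G(\cdot-y))$. For such functions the error $\|u\|_3^3$ in \eqref{taylor} is bounded. Moreover a scalar product of two of them changes by $O(1)$ when a factor is replaced by an equivalent one.

\begin{lem}\label{Lgreen}
Let $d=4$. Then $f\approx\gamma G_R$. If $1\le|y|\le s\le R$, then
$$h^y-\gamma_y(G_R-G_s)\approx\gamma_yG_s(\cdot-y).$$
\end{lem}

\begin{proof}
We have $\|p_i\|_*\le C/i$ and $\|G^2\|_*\le\|G\|_3^3<\infty$. Summing over dyadic annuli shows that $\chi_t(x):=t(t+|x|)^{-3}$ satisfies $\|\chi_t\|_*\le C$ for all $t\ge1$. By \eqref{rw},
\begin{align}
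|g_k-G_R|&\le\ind_{\{0\}}+C\chi_R&&(k=n_2\text{ or }n),\label{g1}\\
|(G-G_t)(\cdot-y)-(G-G_t)|&\le C\chi_t&&(1\le|y|\le t).\label{g2}
\end{align}
Since $f=1-\psi_0+O(G^2)$, we have $f\approx1-\psi_0$. In \eqref{last}, $\psi_i(0)=\gamma+O(1/(n-i+1))$, and $\sum_{i\le n}\frac1{i(n-i+1)}\le C$. Thus $f\approx\gamma g_n\approx\gamma G_R$.

Similarly $h^y\approx\psi_0-\psi^y_0$. Decomposing at the last forbidden visit gives
$$\psi_0(x)-\psi^y_0(x)=\sum_{i=1}^{n_2}\Big(p_i(x-y)\,\psi^y_i(y)+p_i(x)\big(\psi^y_i(0)-\psi_i(0)\big)\Big).$$
Both $\psi^y_i(y)$ and $\psi^y_i(0)$ equal $\gamma/(1+q_y)+O(1/(n_2-i+1))$. With \eqref{g1} this yields
$$h^y\approx\frac\gamma{1+q_y}\big(G_R(\cdot-y)-q_yG_R\big).$$
Applying \eqref{g2} to unit vectors, with $t=1$ and $t=R$, and using the triangle inequality, we find $\|G_R(\cdot-y)-G_R\|_*\le C|y|$. As $q_y|y|\le C$, we conclude that $h^y\approx\gamma_yG_R(\cdot-y)$. Finally $(G_R-G_s)(\cdot-y)\approx G_R-G_s$, by \eqref{g2} with $t=s$ and $t=R$.
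\end{proof}

\subsection*{Proofs of the three main lemmas}

We write $\nu:=\PP(\eta(0)=-1)>0$.

\begin{proof}[Proof of Lemma \ref{LA}]
Let $\theta$ attain the minimum in \eqref{kappa}, and let $a=\theta/\gamma\le1$. A probability is at most its $a$-th power. So \eqref{one}, Jensen's inequality and \eqref{far} give
$$\rho_n\le\EE\big[e^{-a\ps f\eta}\,\QQ[e^{-F}|\eta]^a\big]\le Z(af)\,\QQ_{af}[e^{-F}]^a\le CZ(af)\,e^{-\theta m_{n_2}}.$$
We have $Z(af)\le Cn^{v\theta^2}$. For $d=4$ this follows from \eqref{taylor}, \eqref{norm} and Lemma \ref{Lgreen}, and for $d\ge5$ from $\|G\|_2<\infty$. Since $\rho_n\ge c/n$, we obtain $m_{n_2}\le\kappa(\theta)\log n+C$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{LB}]
By \eqref{one},
\begin{equation}\label{B1}
\rho_ne^{\gamma m_n}=Z(f)\,\QQ_f\big[\ind_{\{\eta(0)=-1\}}\,e^{\gamma m_n-F-W}\big].
\end{equation}
As $n\to\infty$, $e^{-f(0)}\to\gamma$ and $e^{-f(x)}\to1-\gamma G(x)$ for $x\ne0$. Also $0\le\log\EE[e^{-f(x)\eta(x)}]\le CG(x)^2$, which is summable. Thus $0<K<\infty$ and
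$$Z(f)\,\QQ_f(\eta(0)=-1)=\nu e^{f(0)}\prod_{x\ne0}\EE[e^{-f(x)\eta(x)}]\longrightarrow K/\gamma .$$
The factor $Z(f)$ is bounded, and the integrand in \eqref{B1} is bounded in $L^2$ by \eqref{reg} and \eqref{far}. It is therefore enough to prove that, on $\{\eta(0)=-1\}$,
\begin{equation}\label{B2}
F+W-\gamma m_n\longrightarrow-\log\gamma\quad\text{in $\QQ_f$-probability.}
\end{equation}

Fix $\varepsilon\in(0,1/4)$, and let $l=\lfloor\varepsilon n\rfloor$ and $r=\log n$. By Lemmas \ref{Lrange} and \ref{Lfar},
$$\sum_{j<n-l}\ps{b_j}{H_j}-\gamma m_{n-l}\longrightarrow0$$
in probability, and $0\le m_n-m_{n-l}\le M\varepsilon$. We split the last $l$ rounds according to the position $y$ of the spot.

On $\{\eta(0)=-1\}$ the spot at the origin stays free. It contributes $f_{n-l}(0)$, which tends to $-\log\gamma$.

Let $0<|y|\le r$ and $L=\gamma m_{n_2}+1$. By Lemma \ref{Lfar}, $\QQ_f(F>L)\to0$. By \eqref{two}, \eqref{far}, \eqref{reg} and \eqref{known},
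$$\QQ_f(H_{n_2}(y)=1,\ F\le L)\le e^L\,\frac{Z(f^y)}{Z(f)}\,\QQ^y_{f^y}[e^{-F^y}]\le Ce^{-\gamma_ym_{n_4}}\le Cn^{-c}.$$
With probability tending to one, none of these sites holds a free spot at time $n_2$.

The sites $|y|>r$ contribute at most $C\sum_{|y|>r}g_l(y)H_{n_2}(y)$. By Lemma \ref{Lmid} and the bound $\ps fw\le Cr^{4-d}$, the mean of this sum is at most $CM\varepsilon+o(1)$, with $C$ independent of $\varepsilon$. Letting $\varepsilon\to0$ proves \eqref{B2}.
\end{proof}

\begin{proof}[Proof of Lemma \ref{LC}]
We tilt $\eta$ only inside a ball, whose radius $r$ is dictated by the unknown value of $m_{n_4}$. This will show that $\rho_n$ is at least about $r^{-2}$, and \eqref{reg} will then force $r$ to be close to $R$.

{\it Choice of the parameters.}
If $\sigma<\sigma_c$, that is if $v\gamma^2<1$, take $\theta=\gamma$. Otherwise take $\theta<v^{-1/2}\le\gamma$, close to $v^{-1/2}$. Write $a=\theta/\gamma$ and $m=m_{n_4}$. By \eqref{known} we can fix $\varepsilon\in(0,1)$ so small that $m\ge\varepsilon\log n$ for large $n$ and
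$$\delta:=2-2v\theta^2-\varepsilon\theta>0 .$$
Define $r$ by
\begin{equation}\label{defr}
m=2\kappa(\theta)\log r+\varepsilon\log(R/r).
\end{equation}
Then $r\ge n^c$. The right side of \eqref{defr} increases with $r$, so if $r\ge R$ then $m\ge\kappa\log n$ and we are done. We assume that $r<R$, and we work under $\QQ_u$ with $u:=\theta G_r$.

{\it The barrier.}
Let $s$ range over the numbers $2^{-k}r\ge1$ with $k\ge0$. For a constant $B$, put
$$\ell_s:=4v\theta\log(r/s)+\varepsilon\log(R/s)+B,\qquad L:=\gamma m+B,$$
$$\mathcal B:=\{\ps{G_R-G_s}\eta\ge-\ell_s\text{ for every }s\}.$$
By \eqref{taylor} and \eqref{norm}, the mean of $\ps{G_R-G_s}\eta$ is $-4v\theta\log(r/s)+O(1)$. By independence, its fourth central moment is at most $C(1+\log(R/s))^2$. Hence, for large $B$,
$$\QQ_u(\mathcal B^c)\le\sum_s\frac{C(1+\log(R/s))^2}{(\varepsilon\log(R/s)+B/2)^4},$$
which tends to $0$ as $B\to\infty$, uniformly in $n$. Using also \eqref{far} and \eqref{reg}, we fix $B$ so that the event $\mathcal E:=\mathcal B\cap\{F\le L\}$ satisfies $\QQ_u(\mathcal E^c)\le\nu/4$.

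{\it Free spots near the origin.}
Let $s/2<|y|\le s$ and $\theta_y:=a\gamma_y\le\theta$. Consider
$$u':=u+ah^y-\theta_y(G_R-G_s).$$
This function is admissible, since $u'\ge-Cr^{-2}$ and $\|u'\|_1\le Cn$. By Lemma \ref{Lgreen}, $u'\approx\theta G_r+\theta_yG_s(\cdot-y)$. Every site is at distance at least $s/4$ from $0$ or from $y$, so $\ps{G_r}{G_s(\cdot-y)}\le C$. Thus \eqref{taylor} and \eqref{norm} give
$$Z(u')/Z(u)\le Cs^{2v\theta_y^2}\le Cs^{2v\theta\theta_y}.$$
We bound the probability in \eqref{two} by its $a$-th power, and the indicator of $\mathcal B$ by $\exp(\theta_y\ps{G_R-G_s}\eta+\theta_y\ell_s)$. Jensen's inequality and \eqref{far} then yield
\begin{align*}
\QQ_u(H_{n_2}(y)=1,\ \mathcal E)
&\le e^{aL+\theta_y\ell_s}\,\frac{Z(u')}{Z(u)}\,\QQ^y_{u'}[e^{-F^y}]^a\\
&\le C\exp\big(\theta_y(\ell_s-m+2v\theta\log s)\big).
\end{align*}
By \eqref{defr}, $\theta(\ell_s-m+2v\theta\log s)=-\delta\log(r/s)-2\log s+\theta B$. Therefore
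$$\QQ_u(H_{n_2}(y)=1,\ \mathcal E)\le C\big((s/r)^\delta s^{-2}\big)^{\gamma_y/\gamma}.$$
Recall that $\gamma_y/\gamma\ge\max(1/3,\,1-Cs^{-2})$. The right side is thus at most $C(s/r)^\delta s^{-2}$ if $s\ge\log n$, and at most $Cn^{-c}$ if $s<\log n$. The sum of $G$ over the annulus $s/2<|y|\le s$ is at most $Cs^2$, so
$$\sum_{0<|y|\le r}G(y)\,\QQ_u(H_{n_2}(y)=1,\ \mathcal E)\le C\sum_s(s/r)^\delta+Cn^{-c}(\log n)^2\le C .$$

{\it The other free spots.}
Apply Lemma \ref{Lmid} with $\phi=g_n\ind_{\{|x|>r\}}$. Here $\|\phi\|_1\rho_{n_2}\le M$, $\ps uw\le r^{-2}\|u\|_1\le C$ and $r^{-1}\log n\le C$. The origin itself contributes at most $CG(0)$ to \eqref{W}. Altogether,
\begin{equation}\label{Wb}
\QQ_u[W\ind_{\mathcal E}]\le C .
\end{equation}

{\it Conclusion.}
By \eqref{one},
$$\rho_n=Z(u)\,\QQ_u\big[\ind_{\{\eta(0)=-1\}}\,e^{-\ps{f-u}\eta-F-W}\big],$$
and $\log Z(u)=2v\theta^2\log r+O(1)$. By Lemma \ref{Lgreen}, $f-u\approx(\gamma-\theta)G_r+\gamma(G_R-G_r)$. So $\ps{f-u}\eta$ has mean $-4v\theta(\gamma-\theta)\log r+O(1)$ and variance at most $C\Sigma^2$, where
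$$\Sigma^2:=1+(\gamma-\theta)^2\log r+\log(R/r).$$
Since $u(0)\ge0$, we have $\QQ_u(\eta(0)=-1)\ge\nu$. By \eqref{Wb} and the inequalities of Markov and Chebyshev, the following hold together with probability at least $\nu/4$:
$$\eta(0)=-1,\qquad F+W\le\gamma m+C,\qquad \ps{f-u}\eta\le-4v\theta(\gamma-\theta)\log r+C\Sigma .$$
With \eqref{defr} and $\iota:=2(\gamma/\theta-1)(1-v\theta^2)\ge0$, we obtain
\begin{align*}
\log\rho_n&\ge\big(2v\theta^2+4v\theta(\gamma-\theta)\big)\log r-\gamma m-C\Sigma\\
&=-(2+\iota)\log r-\gamma\varepsilon\log(R/r)-C\Sigma .
\end{align*}
On the other hand $\log\rho_n\le\log M-2\log R$ by \eqref{reg}. As $2-\gamma\varepsilon\ge1$, it follows that
\begin{equation}\label{final}
\log(R/r)\le\iota\log r+C\Sigma .
\end{equation}
Note also that $m_n\ge m\ge2\kappa\log r$, by \eqref{defr}.

If $\sigma<\sigma_c$, then $\theta=\gamma$, $\iota=0$ and $\Sigma^2=1+\log(R/r)$. So \eqref{final} shows that $\log(R/r)$ is bounded, and $m_n\ge\kappa\log n-C$.

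If $\sigma\ge\sigma_c$, then \eqref{final} gives $m_n\ge\kappa(1-\iota)\log n-C\sqrt{\log n}$. Since $\iota\to0$ as $\theta\uparrow v^{-1/2}$, we may choose $\theta$ so that $\kappa(1-\iota)>\kappa'$, and the lemma follows.
\end{proof}

\end{document}
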